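\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FA}{\mathfrak A}
\newcommand{\FB}{\mathfrak B}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\CE}{\mathcal E}
\newcommand{\LC}{\mathsf C}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\WLit}[3]{\chi^{(#2)}_{#1}[#3]}
\DeclareMathOperator{\step}{step}
\DeclareMathOperator{\tr}{tr}

\title{Short Proofs for the Iteration Number\\ of the Weisfeiler-Leman Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grohe, Lichter and Neuen [LICS 2023] showed that the $k$-dimensional
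Weisfeiler-Leman algorithm ($k$-WL) is stable after $O(kn^{k-1}\log n)$ rounds
on $n$-element structures. We prove this by following a single number. Every
coloring defines a positive definite matrix whose determinant lies between two
explicit bounds, and any three rounds of refinement at least double this
determinant. No structure theory of algebras and no logic is needed.

We also give a short proof of their second main result, that $n^{\Omega(k)}$
rounds may be necessary even if the dimension is raised far beyond $k$. Here
one inequality between Hamming weights takes the place of the hardness
condensation lemma.
\end{abstract}

\section{Introduction}

The $k$-dimensional Weisfeiler-Leman algorithm ($k$-WL) sorts the $k$-tuples of
a finite structure into color classes, which it splits round by round until
nothing changes. It goes back to Weisfeiler and Leman \cite{WL68} for $k=2$.
It is a basic tool in isomorphism testing, and it decides equivalence in
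first-order logic with counting and $k+1$ variables \cite{CFI92,IL90}.

This paper is about the number of rounds. On a universe of size $n$, counting
color classes gives the bound $n^k-1$. For $k=2$, this was lowered to
$O(n^2/\log n)$ by Kiefer and Schweitzer \cite{KS19} and to $O(n\log n)$ by
Lichter, Ponomarenko and Schweitzer \cite{LPS19}. Grohe, Lichter and Neuen
\cite[Theorem~1.1]{GLN23} then obtained $O(kn^{k-1}\log n)$ for all $k\ge2$.
Our main purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:upper}
Let $k\ge2$. On every $n$-element relational structure of arity at most $k$,
$k$-WL stabilizes after at most $3kn^{k-1}\log n+2$ rounds.
\end{theorem}

As in \cite{LPS19,GLN23}, we view the colorings as an increasing sequence of
matrix spaces $S_t$ with $S_tS_t\subseteq S_{t+1}$. The proof in \cite{GLN23}
passes to the algebras generated by these spaces. It limits the length of the
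products needed to span such an algebra, expresses these products in counting
logic, and invokes a bound from \cite{LPS19} on chains of semisimple algebras,
which rests on Wedderburn's theorem.

We replace all of these steps by the potential $\det\big(\sum_B BB^*\big)$,
where $B$ runs through an orthonormal basis of $S_t$. The reason that it grows
is that a matrix $Y\in S_{t+2}$ orthogonal to $S_{t+1}$ makes the whole space
$YS_t$ orthogonal to $S_t$. For algebras, the sum $\sum_BBB^*$ is familiar: up
to a scalar it is Watatani's index \cite{Wat90} of the trace. The final count
is a volume argument of the kind used for the ellipsoid method. We know of no
earlier use of this potential for WL.

Recently, D\"oring and Neuen \cite{DN26} proved the bound $O(n)$ for $k=2$ and
derived $O(n^{k-1})$ from it by a reduction to that case. Their result is
stronger than Theorem~\ref{thm:upper}, and our argument does not remove the
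logarithm. What it offers is a proof, for all $k$ at once, that consists of two
short lemmas of basic linear algebra. (Only excerpts of \cite{DN26} were
available to us, so we make no detailed comparison with its proof for $k=2$.)

On the side of lower bounds, F\"urer \cite{Fur01} showed that $\Omega(n)$
rounds can be necessary, and Berkholz and Nordstr\"om \cite{BN16} reached
$n^{\Omega(k/\log k)}$ on structures of arity $k$. The second main result of
Grohe et al.\ \cite[Theorem~1.2]{GLN23} is a bound of $n^{\Omega(k)}$ that
survives an increase of the dimension to $d$, provided that
$n\ge\alpha d^8k^6$ for a constant $\alpha$. We reprove it for a larger range
of $n$.

\begin{theorem}\label{thm:lower}
Let $d\ge k\ge1000$ and $n\ge32d^4$. There are two $k$-ary relational
structures with $n$ elements each that $k$-WL distinguishes, but that $d$-WL
does not distinguish within $n^{k/100}$ rounds.
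\end{theorem}

For graphs, lower bounds of $\Omega_k(n^{k/2})$ \cite{GLNS23} and
$\Omega_k(n^{k-1})$ \cite{CLNS26} have since been found for $k$-WL itself, and
de Rezende et al.\ \cite{RFJNP24} obtained tradeoffs for dimensions below $2k$.
These statements do not cover the range of $d$ in Theorem~\ref{thm:lower}.

Our instances are built from the same parts as those in \cite{GLN23}: a layered
system of parity equations, whose variables are replaced by sums of fewer
variables along an expander, following Razborov \cite{Raz16} and \cite{BN16}.
From \cite{GLN23} we also take the idea of closing the system under sums of
small support. The simplification lies in the analysis. Grohe et al.\ study a
game on the layered system and then transfer the outcome with the hardness
condensation lemma of \cite{BN16}. We perform the substitution first and follow
the equations themselves. A single invariant (Lemma~\ref{lem:closure}) then
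handles both the layers and the substitution.

\paragraph{Connection to Logics.}
The quantifier rank bound of \cite[Theorem~1.5]{GLN23} comes out of the same
proof.

\begin{corollary}\label{cor:logic}
The structures in Theorem~\ref{thm:lower} are distinguished by a first-order
sentence with $k$ variables, but by no sentence of counting logic with $d+1$
variables and quantifier rank at most $n^{k/100}$.
\end{corollary}

\paragraph{Structure of the Paper.}
Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:upper} is proved in
Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.
These two sections can be read independently.

\section{Preliminaries}\label{sec:prelim}

We write $[n]\coloneqq\{1,\dots,n\}$ and take logarithms to base $2$.

\paragraph{The Weisfeiler-Leman Algorithm.}
Let $k\ge2$ and let $V$ be a finite set. For $\vec v\in V^k$, the tuple
$\vec v[u/i]$ has $u$ in position $i$ and agrees with $\vec v$ elsewhere. One
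round turns a coloring $\chi$ of $V^k$ into the coloring
\[
 \step_k(\chi)(\vec v)\coloneqq\Big(\chi(\vec v),\;
 \big\{\!\!\big\{\big(\chi(\vec v[u/1]),\dots,\chi(\vec v[u/k])\big)
 \;\big|\; u\in V\big\}\!\!\big\}\Big),
\]
where double braces denote a multiset. Let $\FA$ be a relational structure with
universe $V$ and arity at most $k$. The coloring $\WLit k0\FA$ gives each tuple
its \emph{atomic type}, which records the equalities and relations that hold
among its entries, and $\WLit k{t+1}\FA\coloneqq\step_k(\WLit kt\FA)$. The
algorithm \emph{stabilizes after $t$ rounds} for the least $t$ such that round
$t+1$ splits no color class. It \emph{distinguishes $\FA$ and $\FB$ after $t$
rounds} if some color occurs a different number of times in $\WLit kt\FA$ and
in $\WLit kt\FB$.

\paragraph{Logics.}
Let $\LC_{k}$ be first-order logic with $k$ variables and counting quantifiers
$\exists^{\ge j}$. The following classical fact is needed only in
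Section~\ref{sec:lower}.

\begin{theorem}[\cite{CFI92,IL90}, see also \cite{Gro17}]\label{thm:cfi}
Let $k\ge2$. If two structures of arity at most $k$ disagree on a
$\LC_{k+1}$-sentence of quantifier rank $t$, then $k$-WL distinguishes them
after $t$ rounds.
\end{theorem}

\paragraph{Matrices.}
Complex matrices carry the inner product $\langle A,B\rangle\coloneqq\tr(AB^*)$
and its norm $\|\cdot\|$. For Hermitian matrices, $A\le B$ means that $B-A$ is
positive semidefinite. The squared \emph{Hilbert-Schmidt norm} of a linear map
$\Lambda$ between inner product spaces is $\sum_b\|\Lambda b\|^2$, summed over
any orthonormal basis of the domain. It does not increase when $\Lambda$ is
composed with a contraction.

Over $\FF_2$, we write $e_x$ for a unit vector, $|z|$ for the number of nonzero
entries of $z$, and $c\cdot\beta$ for $\sum_xc_x\beta_x$.

\section{Upper Bounds}\label{sec:upper}

Like the proof in \cite{GLN23}, ours applies to every process that refines at
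least as fast as $k$-WL. For $\vec v\in V^k$, let $\vec v^\tau$ be $\vec v$
with its last two entries exchanged.

\begin{theorem}\label{thm:sequence}
Let $k\ge2$ and $|V|=n$. Let $\chi_0,\dots,\chi_\ell$ be colorings of $V^k$,
each strictly finer than the one before, such that
\begin{enumerate}[label=(\Roman*)]
 \item\label{it:sym} for all $t$, the color $\chi_t(\vec v)$ determines
 $\chi_t(\vec v^\tau)$ and whether $v_{k-1}=v_k$, and
 \item\label{it:step} for all $t<\ell$, the coloring $\chi_{t+1}$ refines
 $\step_k(\chi_t)$.
\end{enumerate}
Then $\ell\le3kn^{k-1}\log n+2$.
\end{theorem}

This implies Theorem~\ref{thm:upper}. Indeed, atomic types satisfy
\ref{it:sym}, and a round of $k$-WL preserves \ref{it:sym} because
$\vec v^\tau[u/i]=(\vec v[u/\tau(i)])^\tau$, where $\tau$ transposes $k-1$
and~$k$.

For a subspace $S\subseteq\CC^{N\times N}$ with orthonormal basis
$B_1,\dots,B_m$, define
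\[
 K(S)\coloneqq B_1B_1^*+\dots+B_mB_m^*.
\]
For $\xi\in\CC^N$, the number $\xi^*K(S)\xi=\sum_i\|\xi^*B_i\|^2$ is the
squared Hilbert-Schmidt norm of the map $B\mapsto\xi^*B$ on $S$. In particular,
$K(S)$ does not depend on the basis.

\begin{lemma}\label{lem:contraction}
Let $S,T\subseteq\CC^{N\times N}$ be subspaces, and let $Z$ be a matrix with
$ZB\in T$ and $\|ZB\|\le\|B\|$ for all $B\in S$. Then $ZK(S)Z^*\le K(T)$.
\end{lemma}

\begin{proof}
The map $B\mapsto\xi^*ZB$ on $S$ is the contraction $B\mapsto ZB$ followed by
the map $C\mapsto\xi^*C$ on $T$. Comparing Hilbert-Schmidt norms gives
$\xi^*ZK(S)Z^*\xi\le\xi^*K(T)\xi$.
\end{proof}

Taking $Z=I$ shows that $K$ is monotone under inclusion. So if $I\in S$, then
$K(S)\ge K(\CC I)=I/N$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:doubling}
Let $I\in S_0\subseteq S_1\subsetneq S_2\subseteq S_3$ be subspaces of
$\CC^{N\times N}$ that are closed under $^*$ and satisfy $S_0S_0\subseteq S_1$
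and $S_2S_2\subseteq S_3$. Then $\det K(S_3)\ge2\det K(S_0)$.
\end{lemma}

\begin{proof}
The space $S_2\cap S_1^\perp$ is nonzero and closed under $^*$, so it contains
a Hermitian matrix $Y\neq0$. Scale $Y$ by a real number so that its eigenvalues
lie in $[-1,1]$ and $Y\xi=\xi$ for some $\xi\ne0$. For $B\in S_0$ we have
$BB^*\in S_1$, and so $\langle YB,B\rangle=\langle Y,BB^*\rangle=0$. Hence
\[
 \|B+YB\|^2=\|B\|^2+\|YB\|^2\le2\|B\|^2.
\]
Also $B+YB\in S_3$. Write $K_t\coloneqq K(S_t)$ and apply
Lemma~\ref{lem:contraction} to $Z\coloneqq(I+Y)/\sqrt2$. As
$Z^*\xi=\sqrt2\,\xi$, we get
\[
 \xi^*K_3\xi\ge2\,\xi^*K_0\xi.
\]
Moreover, $K_3\ge K_0\ge I/N$. So all eigenvalues of $K_0^{-1/2}K_3K_0^{-1/2}$
are at least $1$, and the largest is at least $2$. Their product is
$\det K_3/\det K_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequence}]
Let $N\coloneqq n^{k-1}$. As in \cite{GLN23}, identify a function
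$f\colon V^k\to\CC$ with the block diagonal $N\times N$ matrix that has, for
each $\vec w\in V^{k-2}$, the block $(f(\vec w,x,y))_{x,y\in V}$. Let $S_t$ be
the space of functions that are constant on the color classes of $\chi_t$. Then
$S_0\subsetneq\dots\subsetneq S_\ell$. By \ref{it:sym}, each $S_t$ contains $I$
and is closed under $^*$. The matrix product of $f,g\in S_t$ is the function
\[
 \vec v\mapsto\sum_{u\in V}f\big(\vec v[u/k]\big)\,g\big(\vec v[u/(k-1)]\big),
\]
whose value is determined by $\step_k(\chi_t)(\vec v)$. Thus
$S_tS_t\subseteq S_{t+1}$ by \ref{it:step}.

The space $T$ of all such block diagonal matrices has an orthonormal basis of
matrix units, $n$ for each row, so $K(T)=nI$. Therefore
$I/N\le K(S_t)\le nI$ for all $t$. Applying Lemma~\ref{lem:doubling} once for
every three steps yields
\[
 2^{\lfloor\ell/3\rfloor}N^{-N}\le\det K(S_{3\lfloor\ell/3\rfloor})\le n^N.
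\]
Hence $\lfloor\ell/3\rfloor\le N\log(nN)=kn^{k-1}\log n$.
\end{proof}

\begin{remark}
The explicit bound in \cite[Theorem~3.2]{GLN23} is
$2n^{k-1}(\lceil k\log n\rceil+1)$. Our method also gives this constant, since
the factor $2$ in Lemma~\ref{lem:doubling} can be raised to $4$. As $Y\perp I$,
we may scale $Y$ so that its extreme eigenvalues are $a>0$ and $-1/a$. Then
$Y^2\le I+(a-1/a)Y$, which together with $\langle YB,B\rangle=0$ gives
$\|YB\|\le\|B\|$ on $S_0$. Also $YS_0\perp S_0$, so
$K_3\ge K_0+K(YS_0)\ge K_0+YK_0Y$. Let $X\coloneqq K_0^{-1/2}YK_0^{1/2}$. By
Weyl's inequality $\det(I+XX^*)\ge\prod_i(1+|\lambda_i|^2)$ for the eigenvalues
$\lambda_i$ of $X$ \cite{Wey49}, we get
$\det K_3/\det K_0\ge(1+a^2)(1+a^{-2})\ge4$. Thus
$\ell\le\frac32kn^{k-1}\log n+2$.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

\subsection{Overview}

Call a matrix $A$ over $\FF_2$ a \emph{$(\Delta,D)$-expander} if each column is
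a sum of $\Delta$ unit vectors, not necessarily distinct, and
$|Az|\ge\frac\Delta2|z|$ whenever $|z|\le D$. Theorem~\ref{thm:lower} follows
from two lemmas, the first of which is standard.

\begin{lemma}\label{lem:expander}
Let $m,M,\Delta,D$ be positive integers with
$2M\le\big(\frac{m}{16\Delta D}\big)^{\Delta/4}$. Then there is a
$(\Delta,D)$-expander in $\FF_2^{m\times M}$.
\end{lemma}

\begin{lemma}\label{lem:main}
Let $s\ge2$, $d\ge9s$, $r\ge1$ and $\ell\coloneqq r+2d+1$. Suppose that
$G\in\FF_2^{m\times m}$ is an $(8,2d)$-expander and that
$H\in\FF_2^{m\times\ell m}$ is an $(s,2d)$-expander. Then for
$n\in\{2m,2m+1\}$ there are $n$-element structures $\FA$ and $\FB$ of arity at
most $9s$ such that
\begin{enumerate}[label=(\alph*)]
 \item\label{it:easy} they disagree on a first-order sentence with $9s$
 variables, and
 \item\label{it:hard} $d$-WL does not distinguish them after $r$ rounds.
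\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and Corollary~\ref{cor:logic}]
Let $m\coloneqq\lfloor n/2\rfloor\ge16d^4$, $s\coloneqq\lfloor k/9\rfloor$,
$r\coloneqq\lceil n^{k/100}\rceil$ and $\ell\coloneqq r+2d+1$.
Lemma~\ref{lem:expander} provides $G$ because $m\ge2^{17}d^2$. It also provides
$H$: from $n\le m^{1.1}$, $k\ge1000$ and $32sd\le4d^2\le\sqrt m$ we get
\[
 2\ell m\le m^{0.011k+2}\le m^{(k-8)/72}\le m^{s/8}
 \le\Big(\frac m{32sd}\Big)^{s/4}.
\]
Take the structures from Lemma~\ref{lem:main}, and add an empty $k$-ary
relation to make the arity exactly $k$. By \ref{it:easy} and
Theorem~\ref{thm:cfi}, $k$-WL distinguishes them. By \ref{it:hard}, $d$-WL
needs more than $r$ rounds to do so. By Theorem~\ref{thm:cfi} again, they agree
on all $\LC_{d+1}$-sentences of quantifier rank at most $r$.
\end{proof}

\subsection{Expanders}

\begin{proof}[Proof of Lemma~\ref{lem:expander}]
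Draw all $\Delta M$ unit vectors uniformly and independently. Fix $z$ with
$|z|=j\in[D]$. Then $Az$ is a sum of $\Delta j$ draws. If $q$ of them repeat an
earlier one of them, then $|Az|\ge\Delta j-2q$. Given the earlier draws, each
is a repeat with probability at most $\Delta D/m<1$. A union bound over the set
of repeats gives
\[
 \Pr\big[|Az|<\Delta j/2\big]\le2^{\Delta j}(\Delta D/m)^{\Delta j/4}
 \le(2M)^{-j}.
\]
There are at most $M^j$ vectors of weight $j$, and $\sum_{j=1}^D2^{-j}<1$.
\end{proof}

\subsection{The Structures}

From here on we prove Lemma~\ref{lem:main}. Index the columns of $H$ by the set
$W\coloneqq[\ell]\times[m]$ of \emph{nodes}, and say that $(i,y)$ is in
\emph{layer} $i$. For a node $p$, let $\vec h_p\in[m]^s$ list the indices of
the $s$ unit vectors with sum $He_p$. If $i\ge2$ and
$Ge_y=e_{y_1}+\dots+e_{y_8}$, then the \emph{predecessors} of $p=(i,y)$ are
$p_j\coloneqq(i-1,y_j)$ for $j\in[8]$. Fix a node $o$ in layer $\ell$.

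Both structures have the universe $V\coloneqq[m]\times\FF_2$, with one extra
element $\bot$ if $n$ is odd. A tuple $((x_1,b_1),\dots,(x_j,b_j))$ lies
\emph{over} the list $(x_1,\dots,x_j)$, and it is \emph{even} or \emph{odd}
according to $b_1+\dots+b_j$. The relations are as follows.
\begin{itemize}
 \item For each node $p$, in both structures, $R_p$ consists of the even tuples
 over the concatenation $\vec h_p\vec h_{p_1}\cdots\vec h_{p_8}$, or over
 $\vec h_p$ alone if $p$ is in layer $1$.
 \item $Q$ consists of the even tuples over $\vec h_o$ in $\FA$, and of the odd
 tuples over $\vec h_o$ in $\FB$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:main}\ref{it:easy}]
Let $\vec x,\vec y_1,\dots,\vec y_8$ be disjoint $s$-tuples of variables. Put
$\varphi_p(\vec x)\coloneqq R_p(\vec x)$ in layer $1$, and in higher layers
\[
 \varphi_p(\vec x)\coloneqq\exists\vec y_1\cdots\exists\vec y_8
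 \Big(R_p(\vec x,\vec y_1,\dots,\vec y_8)\wedge
 \bigwedge_{j\in[8]}\varphi_{p_j}(\vec y_j)\Big).
\]
Here $\varphi_{p_j}(\vec y_j)$ is $\varphi_{p_j}(\vec x)$ with the names
$\vec x$ and $\vec y_j$ exchanged throughout, so only $9s$ variables occur. By
induction on the layer, $\varphi_p$ defines the even tuples over $\vec h_p$ in
both structures. So $\exists\vec x\,(\varphi_o(\vec x)\wedge Q(\vec x))$ is
true in $\FA$ and false in $\FB$.
\end{proof}

\subsection{Short Sums of Equations}

Split a vector $w\in\FF_2^W$ into its layers $w_1,\dots,w_\ell\in\FF_2^m$, and
define a linear map $\partial$ on $\FF_2^W$ by
\[
 (\partial w)_i\coloneqq w_i+Gw_{i+1}\quad(i<\ell),\qquad
 (\partial w)_\ell\coloneqq w_\ell.
\]
Thus $\partial e_p=e_p+e_{p_1}+\dots+e_{p_8}$, or $\partial e_p=e_p$ in layer
$1$. A pair $(c,a)\in\FF_2^m\times\FF_2$ stands for the \emph{equation}
$c\cdot\beta=a$ in the unknown $\beta\in\FF_2^m$. We attach the equation
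$(H\partial e_p,0)$ to $R_p$ and the equation $(He_o,1)$ to $Q$. In each case,
$c$ is the sum of the unit vectors indexed by the list that defines the
relation, and $a$ is the difference between its parities in $\FA$ and $\FB$.

For $t\ge0$, let
\[
 \CE_t\coloneqq\Big\{(Hz,a)\;\Big|\;w\in\FF_2^W,\ a\in\FF_2,\
 z=\partial w+ae_o,\ |z|\le d,\ \sum_{i>t}|w_i|\le d\Big\}.
\]
The vector $w$ records which equations have been added up, and the last
condition says that few of them come from above layer $t$. Clearly
$\CE_t\subseteq\CE_{t+1}$. The equations of all relations lie in $\CE_0$: take
$w=e_p$ and $a=0$ for $R_p$, and take $w=0$ and $a=1$ for $Q$.

\begin{lemma}\label{lem:closure}
\begin{enumerate}[label=(\roman*)]
 \item\label{it:sum} If $(c,a)$ is the sum of two equations in $\CE_t$ and
 $|c|\le d$, then $(c,a)\in\CE_{t+1}$.
 \item\label{it:consistent} If $t<\ell-d$, then $(0,1)\notin\CE_t$.
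\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:sum} Adding the witnesses of the two equations gives
$z=\partial w+ae_o$ with $Hz=c$, $|z|\le2d$ and $\sum_{i>t}|w_i|\le2d$. The
expansion of $H$ yields $|z|\le|Hz|\le d$. For $t<i<\ell$, the expansion of $G$
yields
\[
 4|w_{i+1}|\le|Gw_{i+1}|=|w_i+z_i|\le|w_i|+|z_i|.
\]
Summing over these $i$, we obtain $4\sum_{i>t+1}|w_i|\le2d+d$. So $w$ and $z$
witness $(c,a)\in\CE_{t+1}$.

\ref{it:consistent} Suppose that $w$ and $z$ witness $(0,1)\in\CE_t$. Then
$|z|\le|Hz|=0$, so $w_\ell\ne0$ and $w_i=Gw_{i+1}$ for all $i<\ell$. Every
$w_i$ with $i>t$ has weight at most $d$, and $G$ maps no nonzero vector of such
weight to $0$. Hence all these $w_i$ are nonzero, which forces $\ell-t\le d$.
\end{proof}

\subsection{From Equations to Colors}

Call $\beta\in\FF_2^m$ \emph{$t$-good on} $X\subseteq[m]$ if it satisfies every
equation $(c,a)\in\CE_t$ for which the support of $c$ is contained in $X$. This
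property persists when $t$ or $X$ is made smaller. The following extension
argument is taken from \cite[Section~5.2]{GLN23}.

\begin{lemma}\label{lem:extend}
Let $|X|\le d$, let $\beta$ be $(t+1)$-good on $X$, and let $x\in[m]$. Then
some $\beta^x$ that agrees with $\beta$ on $X$ is $t$-good on $X\cup\{x\}$.
\end{lemma}

\begin{proof}
If $x\in X$, take $\beta$. Otherwise, suppose that $\beta$ and $\beta+e_x$ each
violate an equation of $\CE_t$ supported in $X\cup\{x\}$. Both equations
involve $x$, since $\beta$ is $t$-good on $X$. So $\beta$ violates the first
and satisfies the second, and hence violates their sum. But the sum is
supported in $X$ and lies in $\CE_{t+1}$ by
Lemma~\ref{lem:closure}\ref{it:sum}, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}\ref{it:hard}]
Let $\beta\in\FF_2^m$ act on $V$ by $(x,b)\mapsto(x,b+\beta_x)$, fixing $\bot$.
For $\vec v\in V^d$, let $X(\vec v)$ be the set of all $x\in[m]$ such that
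$(x,0)$ or $(x,1)$ occurs in $\vec v$. We show by induction on $t$ that
\begin{equation}\label{eq:colors}
 \beta\text{ is $t$-good on }X(\vec v)\quad\Longrightarrow\quad
 \WLit dt\FA(\vec v)=\WLit dt\FB(\beta\vec v).
\end{equation}

Let $t=0$. The action of $\beta$ preserves equalities and the list over which a
tuple lies. Consider a relation with equation $(c,a)$, and a tuple of entries
of $\vec v$ that lies over its list. Then $c$ is supported in $X(\vec v)$, so
$\beta$ changes the parity of the tuple by $c\cdot\beta=a$. Hence the tuple is
in the relation in $\FA$ exactly if its image is in the relation in $\FB$.

Now let $\beta$ be $(t+1)$-good on $X(\vec v)$. With the vectors $\beta^x$ from
Lemma~\ref{lem:extend}, define a permutation $f$ of $V$ that fixes $\bot$ by
$f(x,b)\coloneqq(x,b+\beta^x_x)$. For $u=(x,b)$ and $i\in[d]$, the vector
$\beta^x$ is $t$-good on $X(\vec v[u/i])$ and maps $\vec v[u/i]$ to
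$(\beta\vec v)[f(u)/i]$. For $u=\bot$, the same holds for $\beta$. By
induction, these two tuples have the same color after $t$ rounds, and so do
$\vec v$ and $\beta\vec v$. Thus $f$ matches the two multisets in round $t+1$,
which proves \eqref{eq:colors}.

Finally, $r+d<\ell-d$, so by Lemma~\ref{lem:closure}\ref{it:consistent} every
vector is $(r+d)$-good on $\emptyset$. For each $X$ with $|X|\le d$, at most
$d$ applications of Lemma~\ref{lem:extend} produce a vector $\beta^X$ that is
$r$-good on $X$. The map $\vec v\mapsto\beta^{X(\vec v)}\vec v$ is an
involution of $V^d$, and by \eqref{eq:colors} it carries $\WLit dr\FA$ to
$\WLit dr\FB$. So every color occurs equally often in the two colorings.
\end{proof}

\section{Conclusion}

Both main theorems of \cite{GLN23} have short, direct proofs. The upper bound
comes from a determinant that doubles every three rounds, and the lower bound
from a weight condition that gives up one layer per round.

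Two questions suggest themselves. The logarithm in Theorem~\ref{thm:upper}
enters only through the range of $\log\det K(S)$. Does some other function of
$K(S)$ give an equally short proof of the bound $O(n^{k-1})$ from \cite{DN26}?
And can the invariant of Lemma~\ref{lem:closure} be adapted to prove
Theorem~\ref{thm:lower} for graphs, over the same range of $d$?

\end{document}
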